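\documentclass[reqno,a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{A short proof of weighted heat kernel bounds\\ on evolving manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lap}{\triangle}

\newtheoremstyle{break}{12pt}{16pt}{\itshape}{}{\bfseries}{}{\newline}%
  {\thmname{#1}\thmnumber{ #2}\thmnote{ \normalfont{(#3)}}}
\theoremstyle{break}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainthm}[lemma]{Main Theorem}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

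\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the upper bound of Buzano and Yudowitz for the kernel of a weighted heat operator along a closed Ricci flow. Only the $L^1$ and $L^2$ norms of solutions are estimated. The main observation is that a solution with weight parameter $\beta$ lies below the geometric mean of the solutions with parameters $0$ and $2\beta$. Together with parabolic scaling, this reduces the weighted bound to Nash's unweighted one through a single inequality of the form $Q^2\leq CQ$. The argument also yields the optimal constant in the exponent, up to a polynomial factor, and it applies to a class of other geometric flows.
\end{abstract}

\section{Introduction and Main Results}\label{sec.intro}

We begin by recalling how Gaussian bounds are proved on a manifold $(M^n,g)$ whose metric is fixed. The aim is to pass from an \emph{on-diagonal bound} $H(x,t;y,s)\leq C(t-s)^{-n/2}$ for the heat kernel to an \emph{off-diagonal bound}
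\begin{equation*}
H(x,t;y,s)\leq\frac{C}{(t-s)^{n/2}}\,e^{-\frac{d^2(x,y)}{C(t-s)}}.
\end{equation*}
Davies \cite{D87} reduced this problem to a uniform bound for the kernel of the \emph{weighted operator} $\partial_t-e^{-\alpha\psi}\Lap e^{\alpha\psi}$, where $\alpha\in\RR$ and $\abs{\nabla\psi}\leq1$. The growth of the $L^2$ norm under this operator is easy to control, by a computation going back to Gaffney \cite{Ga59}. The difficulty is to get from there to a pointwise bound. The standard ways of doing so are
\begin{itemize}
\item differentiating an $L^{p(t)}$ norm with $p(t)\to\infty$, using logarithmic Sobolev inequalities (Davies \cite{D87}; see Bakry-Concordet-Ledoux \cite{BCL97} for an optimised version),
\item iterating a Nash inequality over the exponents $p=2^k$ (Fabes-Stroock \cite{FS86}),
\item complex interpolation between $L^p$ spaces (Hebisch-Saloff-Coste \cite{HS93}).
\end{itemize}
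Other routes to the off-diagonal bound are the iteration over radii and times of Grigor'yan \cite{G97} and the complex time argument of Coulhon-Sikora \cite{CS08}.

When the metric evolves by the Ricci flow $\partial_t g=-2\Rc$, an on-diagonal bound holds without curvature assumptions, see Cao-Zhang \cite{CZ11}. Gaussian bounds were proved for bounded curvature by Chau-Tam-Yu \cite{CTY11}, for nonnegative Ricci curvature in \cite{CZ11}, and for bounded scalar curvature by Bamler-Zhang \cite{BZ17}. Bamler \cite{B20} obtained bounds in terms of the pointed Nash entropy. Buzano and Yudowitz \cite{BY} showed that Davies' weighted bound holds along every closed Ricci flow, for weights that may depend on time. Their proof follows the first method above. It derives $L^p$-logarithmic Sobolev inequalities for the weighted operator, separately for $p\geq2$ and for $1<p\leq2$, and integrates them along two specially chosen curves $p(t)$.

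The purpose of this article is to give a simpler proof of their result. In the following statement, \eqref{eq.BY} is Main Theorem 1.3 of \cite{BY}, and \eqref{eq.sharp} is a stronger bound that the proof gives directly. All manifolds are connected.

\begin{mainthm}[Weighted heat kernel bounds along the Ricci flow]\label{thm.main}
Let $(M^n,g(t))$, $t\in[0,T)$, be a Ricci flow on a closed manifold, with $n\geq3$ and $T<\infty$. Let $\alpha\in\RR$, and let $\psi$ be a smooth function on $M\times[0,T)$ with $\abs{\nabla\psi_t}_{g(t)}\leq1$, where $\psi_t=\psi(\cdot,t)$. Then the fundamental solution $K$ of $\partial_t-e^{-\alpha\psi_t}\Lap_{g(t)}e^{\alpha\psi_t}$ satisfies
\begin{equation}\label{eq.sharp}
K(x,t;y,s)\leq C\Big(\alpha^2+\frac{1}{t-s}\Big)^{n/2}e^{\alpha^2(t-s)},
\end{equation}
and in particular
\begin{equation}\label{eq.BY}
K(x,t;y,s)\leq\frac{C'}{(t-s)^{n/2}}\,e^{2\alpha^2(t-s)},
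\end{equation}
for all $x,y\in M$ and $0\leq s<t<T$. The constants $C$ and $C'$ depend only on $n$, $T$ and $g(0)$.
\end{mainthm}

Nothing is assumed about $\partial_t\psi$, so $K$ is in general not obtained by multiplying $H$ by weights. The idea of our proof is to vary the weight parameter while keeping the Lebesgue exponent equal to $2$. Let $u_\beta$ be the solution with parameter $\beta$ and a fixed positive initial value of mass one, and let $N(\beta,r)$ be its $L^2$ norm after time $r$. The maximum principle gives $u_\beta^2\leq u_0u_{2\beta}$. If $\beta^2r\leq1$, Gaffney's estimate therefore yields
\begin{equation*}
N(\beta,r)^2\leq C\,N(\beta,\tfrac r4)^2\leq C\,N(0,\tfrac r4)\,N(2\beta,\tfrac r4).
\end{equation*}
The factor $N(0,\frac r4)$ involves no weight, and Nash's argument bounds it by $Cr^{-n/4}$. The pair $(2\beta,\frac r4)$ lies again in the region $\beta^2r\leq1$. Hence the supremum $Q$ of $r^{n/4}N(\beta,r)$ over this region, which is finite, satisfies $Q^2\leq CQ$. The same estimate holds for the adjoint equation, and pairing the two solutions proves the theorem.

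Thus the proof needs no $L^p$ inequalities for the weighted operator, no interpolation theorem and no iteration. It takes from the literature only Perelman's entropy monotonicity, the Sobolev inequality on $(M,g(0))$, and basic linear parabolic theory. In particular, we assume neither the on-diagonal bound nor any lemma of \cite{BY}.

The closest earlier argument that we know is that of Hebisch and Saloff-Coste \cite[Section 2]{HS93}, which Dembo-Huang-Zheng \cite[Section 3]{DHZ19} adapted to time-dependent random walks. It starts from the same two ingredients, an unweighted smoothing estimate and a weighted $L^2$ estimate, and combines them by Stein interpolation through a range of $L^p$ spaces. See also Auscher-Niebel \cite[Lemma A.1]{AN26} for a recent use of Stein interpolation between a trivial and a doubled weight. Our Lemma \ref{lemma.double} is an elementary pointwise substitute for such interpolation. Bounding a finite supremum by a smaller power of itself is a familiar device, used for instance in Coulhon's extrapolation argument \cite{C90}. What we contribute is the use of the scaling $(\beta,r)\mapsto(2\beta,\frac r4)$ to close the estimate within $L^2$.

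The bound \eqref{eq.sharp} leads to Gaussian estimates with the Euclidean constant $4$, in the form known for fixed metrics from Davies-Pang \cite{DP89}.

\begin{cor}[Gaussian bounds along the Ricci flow]\label{cor.main}
Let $(M^n,g(t))$ be as in Theorem \ref{thm.main}, and fix $x,y\in M$ and $0\leq s<t<T$. Let $b\geq0$, and let $\psi$ be a Lipschitz function on $M\times[s,t]$ with $\abs{\nabla\psi_\sigma}_{g(\sigma)}\leq1$ and $\partial_\sigma\psi\leq b$ almost everywhere. Set $D:=\max\{\psi_t(x)-\psi_s(y)-b(t-s),0\}$. Then the heat kernel satisfies
\begin{equation}\label{eq.gauss}
H(x,t;y,s)\leq\frac{C}{(t-s)^{n/2}}\Big(1+\frac{D^2}{4(t-s)}\Big)^{n/2}e^{-\frac{D^2}{4(t-s)}},
\end{equation}
where $C$ depends only on $n$, $T$ and $g(0)$.
\end{cor}

Choosing $\psi$ in terms of distance functions recovers both parts of \cite[Corollary 1.4]{BY}, as we explain at the end of Section \ref{sec.Ricci}.

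As in \cite{BY}, the results extend to flows $\partial_tg=-2\Sc$, where $\Sc=(S_{ij})$ is a symmetric two-tensor with trace $S$, under the condition of M\"uller \cite{M10} that
\begin{equation}\label{eq.D}
\partial_tS-\Lap S-2\abs{S_{ij}}^2+4(\nabla_iS_{ij})X_j-2(\nabla_jS)X_j+2(R_{ij}-S_{ij})X_iX_j\geq0
\end{equation}
for all vector fields $X$.

\begin{thm}[Bounds along other geometric flows]\label{thm.S}
Theorem \ref{thm.main} and Corollary \ref{cor.main} remain true if the Ricci flow is replaced by a flow $\partial_tg=-2\Sc$ satisfying \eqref{eq.D}. The constants then depend only on $n$, $T$, $g(0)$ and $\min_MS(\cdot,0)$.
\end{thm}

Section \ref{sec.Ricci} contains the proofs of Theorem \ref{thm.main} and Corollary \ref{cor.main}. Theorem \ref{thm.S} is proved in Section \ref{sec.other}.

\section{Weighted bounds along the Ricci flow}\label{sec.Ricci}

In Subsection \ref{subsec.sob} we recall how Perelman's monotonicity gives a logarithmic Sobolev inequality. We use it once, in Subsection \ref{subsec.nash}, for the equation without weight. Subsection \ref{subsec.double} transfers the resulting bound to all weights, and Subsection \ref{subsec.proofs} concludes by duality.

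Throughout, we set $\rho:=\max\{0,-\min_MR_{g(0)}\}$. Since $\partial_tR=\Lap R+2\abs{\Rc}^2$, the maximum principle gives $R\geq-\rho$ at all times. We also have $\partial_t\,dV=-R\,dV$. Integrals and norms are taken over $M$ with respect to the metric at the time in question, and we usually omit $dV$.

\subsection{The Log-Sobolev Inequality}\label{subsec.sob}

For $\tau>0$ and smooth $v>0$ with $\norm{v}_2=1$, Perelman's entropy is
\begin{equation}\label{eq.W}
\mathcal W(g,v,\tau):=\int\Big(\tau\big(4\abs{\nabla v}^2+Rv^2\big)-v^2\log v^2\Big)-\tfrac n2\log(4\pi\tau)-n.
\end{equation}
Write $\mu(g,\tau)$ for its infimum over all such $v$. Perelman \cite[Section 3.1]{P02} proved that along a closed Ricci flow
\begin{equation}\label{eq.mono}
\mu(g(t),\tau)\geq\mu(g(0),\tau+t).
\end{equation}
The following consequence is well known. We include its short proof.

\begin{prop}[cf.~Perelman \cite{P02}, Ye \cite{Y07}, Zhang \cite{Z07}]\label{prop.sob}
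There is a constant $A=A(n,T,g(0))$ such that, on $(M,g(t))$ for every $t\in[0,T)$,
\begin{equation}\label{eq.sob}
\int v^2\log v^2\leq\tau\int\big(4\abs{\nabla v}^2+Rv^2\big)-\tfrac n2\log\tau+A
\end{equation}
for all $0<\tau\leq T$ and all smooth $v>0$ with $\norm v_2=1$.
\end{prop}

\begin{proof}
The claim says that $\mu(g(t),\tau)\geq-A-\frac n2\log(4\pi)-n$. By \eqref{eq.mono}, it suffices to prove \eqref{eq.sob} for $t=0$ and $0<\tau\leq2T$. Jensen's inequality for the probability measure $v^2dV$ and the Sobolev inequality on $(M,g(0))$, with constant $C_S$, give
\begin{align*}
\int v^2\log v^2&\leq\tfrac{n-2}{2}\log\int v^{\frac{2n}{n-2}}\leq\tfrac n2\log\Big(C_S\big(\norm{\nabla v}_2^2+1\big)\Big)\\
&\leq4\tau\big(\norm{\nabla v}_2^2+1\big)+\tfrac n2\log\tfrac{nC_S}{8\tau}.
\end{align*}
The last step is $\log a\leq a$ with $a=\frac{8\tau}{n}(\norm{\nabla v}_2^2+1)$. As $R\geq-\rho$, we can take $A=\frac n2\log\frac{nC_S}{8}+2T(4+\rho)$.
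\end{proof}

\subsection{Energy Estimates and the Unweighted Case}\label{subsec.nash}

Fix $0\leq s<t<T$ and $\psi$ as in Theorem \ref{thm.main}. Set $\ell:=t-s$ and $L_\beta u:=e^{-\beta\psi}\Lap(e^{\beta\psi}u)$ for $\beta\in\RR$. We treat the weighted equation and its adjoint together, by considering
\begin{equation}\label{eq.heat}
\partial_ru=L_\beta u-\kappa Ru,\qquad r\in[0,\ell],
\end{equation}
in the following two cases:
\begin{itemize}
\item the \emph{forward} case, where $\kappa=0$ and $g$, $\psi$ are evaluated at time $s+r$;
\item the \emph{backward} case, where $\kappa=1$ and $g$, $\psi$ are evaluated at time $t-r$.
\end{itemize}
In both cases $\partial_r\,dV=(2\kappa-1)R\,dV$.

Fix one of the two cases and a smooth function $f>0$ with $\int f=1$ at $r=0$. For each $\beta\in\RR$, let $u_\beta$ be the solution of \eqref{eq.heat} with initial value $f$. It is smooth and positive. In particular, $u_0$ is the solution without weight. We write
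\begin{equation*}
N(\beta,r):=\norm{u_\beta(\cdot,r)}_2.
\end{equation*}
Integration by parts gives $\int uL_\beta u=\int\big(\beta^2\abs{\nabla\psi}^2u^2-\abs{\nabla u}^2\big)$. So in both cases we have the same energy identity,
\begin{equation}\label{eq.energy}
\frac{d}{dr}\int u_\beta^2=-\int\big(2\abs{\nabla u_\beta}^2+Ru_\beta^2\big)+2\beta^2\int\abs{\nabla\psi}^2u_\beta^2.
\end{equation}
The right hand side is at most $(\rho+2\beta^2)\int u_\beta^2$, which yields Gaffney's estimate
\begin{equation}\label{eq.gaffney}
N(\beta,r)\leq e^{\rho T/2}\,e^{\beta^2(r-r')}N(\beta,r'),\qquad0\leq r'\leq r\leq\ell.
\end{equation}
The next lemma is the argument of Nash \cite{N58}, with \eqref{eq.sob} in place of Nash's inequality.

\begin{lemma}[$L^2$ bound without weight]\label{lemma.nash}
There is a constant $C_1=C_1(n,T,g(0))$ such that $N(0,r)\leq C_1r^{-n/4}$ for $0<r\leq\ell$.
\end{lemma}

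\begin{proof}
Since $\frac{d}{dr}\int u_0=(\kappa-1)\int Ru_0\leq\rho\int u_0$, we have $\int u_0\leq e^{\rho T}$. Set $E(r):=\log N(0,r)^2$ and $v:=u_0/N(0,r)$. By Jensen's inequality,
\begin{equation*}
\int v^2\log v^2=-2\int v^2\log\tfrac1v\geq-2\log\int v\geq E-2\rho T.
\end{equation*}
On the other hand, \eqref{eq.energy} gives $E'=-\int(2\abs{\nabla v}^2+Rv^2)$, so \eqref{eq.sob} with $\tau=\frac r2$ reads
\begin{equation*}
\int v^2\log v^2\leq-rE'-\tfrac r2\int Rv^2-\tfrac n2\log\tfrac r2+A.
\end{equation*}
Combining the two and using $R\geq-\rho$, we find $(rE)'\leq A+3\rho T-\frac n2\log\frac r2$. Integrating from $0$ to $r$ and dividing by $r$ gives $E(r)\leq A+3\rho T+\frac n2-\frac n2\log\frac r2$, which is the claim.
\end{proof}

\subsection{Doubling the Weight}\label{subsec.double}

We now compare solutions with different values of $\beta$.

\begin{lemma}[Log-convexity in the weight parameter]\label{lemma.double}
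For every $\beta\in\RR$ we have $u_\beta^2\leq u_0u_{2\beta}$ on $M\times[0,\ell]$. Consequently,
\begin{equation}\label{eq.double}
N(\beta,r)^2\leq N(0,r)\,N(2\beta,r).
\end{equation}
\end{lemma}

\begin{proof}
In terms of $w=\log u$, equation \eqref{eq.heat} becomes
\begin{equation*}
\partial_rw=\Lap(w+\beta\psi)+\abs{\nabla(w+\beta\psi)}^2-\kappa R.
\end{equation*}
The right hand side is convex in the pair $(w,\beta)$. Averaging the equations for the parameters $0$ and $2\beta$, we see that $\bar w:=\frac12(\log u_0+\log u_{2\beta})$ satisfies
\begin{equation*}
\partial_r\bar w\geq\Lap(\bar w+\beta\psi)+\abs{\nabla(\bar w+\beta\psi)}^2-\kappa R.
\end{equation*}
Thus $e^{\bar w}=\sqrt{u_0u_{2\beta}}$ is a supersolution of the linear equation \eqref{eq.heat} with initial value $f$, and the maximum principle gives $u_\beta\leq\sqrt{u_0u_{2\beta}}$. The Cauchy-Schwarz inequality then yields \eqref{eq.double}.
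\end{proof}

\begin{prop}[$L^2$ bound with weight]\label{prop.weighted}
There is a constant $C_2=C_2(n,T,g(0))$ such that for all $\beta\in\RR$ and $0<r\leq\ell$
\begin{equation*}
N(\beta,r)\leq C_2\big(\beta^2+\tfrac1r\big)^{n/4}e^{\beta^2r}.
\end{equation*}
\end{prop}

\begin{proof}
Define
\begin{equation*}
Q:=\sup\big\{r^{n/4}N(\beta,r)\;:\;\beta\in\RR,\ 0<r\leq\ell,\ \beta^2r\leq1\big\}.
\end{equation*}
By \eqref{eq.gaffney} with $r'=0$, we have $Q\leq T^{n/4}e^{\rho T/2+1}\norm f_2<\infty$. If $(\beta,r)$ is admissible in this supremum, then so is $(2\beta,\frac r4)$. Applying \eqref{eq.gaffney}, then \eqref{eq.double}, and then Lemma \ref{lemma.nash}, we obtain
\begin{equation*}
N(\beta,r)^2\leq e^{\rho T+2}N(\beta,\tfrac r4)^2\leq e^{\rho T+2}N(0,\tfrac r4)\,N(2\beta,\tfrac r4)\leq e^{\rho T+2}\,C_1Q\,\big(\tfrac r4\big)^{-n/2}.
\end{equation*}
Hence $Q^2\leq2^ne^{\rho T+2}C_1Q$, and so $Q\leq2^ne^{\rho T+2}C_1$. This bound does not depend on $f$ or $\psi$.

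For arbitrary $\beta$ and $r$, set $r':=(\beta^2+\frac1r)^{-1}$. Then $r'\leq r$ and $\beta^2r'\leq1$, so \eqref{eq.gaffney} gives
\begin{equation*}
N(\beta,r)\leq e^{\rho T/2}e^{\beta^2r}N(\beta,r')\leq e^{\rho T/2}\,Q\,\big(\beta^2+\tfrac1r\big)^{n/4}e^{\beta^2r}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proofs of Theorem \ref{thm.main} and Corollary \ref{cor.main}}\label{subsec.proofs}

It remains to pair a forward solution with a backward one.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $f,h>0$ be smooth with $\int f\,dV_{g(s)}=\int h\,dV_{g(t)}=1$. For $\sigma\in[s,t]$, solve
\begin{equation*}
\partial_\sigma u=L_\alpha u,\quad u(\cdot,s)=f,\qquad\text{and}\qquad-\partial_\sigma\tilde u=L_{-\alpha}\tilde u-R\tilde u,\quad\tilde u(\cdot,t)=h.
\end{equation*}
These are the forward and backward cases of \eqref{eq.heat}, with $\beta=\alpha$ and $\beta=-\alpha$ respectively. At each time $L_{-\alpha}$ is the adjoint of $L_\alpha$, so
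\begin{equation*}
\frac{d}{d\sigma}\int u\tilde u=\int\big(\tilde uL_\alpha u-uL_{-\alpha}\tilde u+Ru\tilde u-Ru\tilde u\big)=0.
\end{equation*}
We evaluate $\int u\tilde u$ at $\sigma=t$ and at $\sigma=m:=\frac{s+t}2$. Proposition \ref{prop.weighted} with $r=\frac\ell2$, applied to both solutions, gives
\begin{align*}
\iint h(x)K(x,t;y,s)f(y)\,dV_{g(s)}(y)\,dV_{g(t)}(x)&\leq\norm{u(\cdot,m)}_2\,\norm{\tilde u(\cdot,m)}_2\\
&\leq C_2^2\big(\alpha^2+\tfrac2\ell\big)^{n/2}e^{\alpha^2\ell}.
\end{align*}
Since $K(\cdot,t;\cdot,s)$ is continuous, we may let $f$ and $h$ converge to Dirac measures. This proves \eqref{eq.sharp} with $C=2^{n/2}C_2^2$. Finally, $1+\alpha^2\ell\leq\frac n2e^{2\alpha^2\ell/n}$, so \eqref{eq.BY} follows with $C'=(\frac n2)^{n/2}C$.
\end{proof}

The corollary follows by Davies' optimisation over $\alpha$, together with the comparison argument of \cite{BY} for time-dependent weights. Note that the proof above uses $\psi$ only on $M\times[s,t]$.

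\begin{proof}[Proof of Corollary \ref{cor.main}]
Suppose first that $\psi$ is smooth, and take $\alpha=-a$ with $a:=\frac{D}{2\ell}$. If $u>0$ solves $\partial_\sigma u=L_\alpha u$, then $U:=e^{-a\psi+ab(\sigma-s)}u$ satisfies
\begin{equation*}
\partial_\sigma U=\Lap U+a(b-\partial_\sigma\psi)U\geq\Lap U.
\end{equation*}
So $U$ lies above the solution of the heat equation with the same value at time $s$. As this value is an arbitrary smooth positive function, we conclude that
\begin{equation*}
H(x,t;y,s)\leq e^{-a(\psi_t(x)-\psi_s(y)-b\ell)}K(x,t;y,s)=e^{-aD}K(x,t;y,s).
\end{equation*}
Now \eqref{eq.sharp} gives \eqref{eq.gauss}, because $a^2\ell=\frac{D^2}{4\ell}$ and $aD=\frac{D^2}{2\ell}$.

If $\psi$ is only Lipschitz, extend it constantly in time beyond $[s,t]$, mollify it in finitely many charts, and glue with a partition of unity on $M$. This gives smooth functions $\psi^k\to\psi$, converging uniformly, with $\partial_\sigma\psi^k\leq b$ and $\abs{\nabla\psi^k}\leq1+\varepsilon_k$ on $M\times[s,t]$, where $\varepsilon_k\searrow0$. Apply the smooth case to $\psi^k/(1+\varepsilon_k)$ and let $k\to\infty$.
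\end{proof}

\begin{rem}
The right hand side of \eqref{eq.gauss} is at most $C''\ell^{-n/2}e^{-D^2/(8\ell)}$, with $C''=C''(n,T,g(0))$. Writing $d:=d_{g(t)}(x,y)$, we recover the two bounds of \cite[Corollary 1.4]{BY} as follows.
\begin{itemize}
\item[i)] Suppose that $d_{g(t)}(y,\cdot)$ is $\Lambda$-Lipschitz with respect to $g(\sigma)$ for all $\sigma\in[s,t]$. Take $\psi=d_{g(t)}(y,\cdot)/\Lambda$ and $b=0$. This gives the factor $e^{-d^2/(8\Lambda^2\ell)}$.
\item[ii)] Suppose that $\eta\geq0$ and that $\partial_\sigma d_{g(\sigma)}(y,z)\leq4\eta$ whenever the derivative exists and $d_{g(\sigma)}(y,z)\leq d_{g(\sigma)}(y,x)$. Take $\psi_\sigma=\min\{d_{g(\sigma)}(y,\cdot),d_{g(\sigma)}(y,x)\}$ and $b=4\eta$. Then $D^2\geq d^2-8\eta\ell d$, which gives the factor $e^{-d^2/(8\ell)+\eta d}$.
\end{itemize}
The factor $e^{\alpha^2\ell}$ in \eqref{eq.sharp} cannot be replaced by $e^{c\alpha^2\ell}$ with $0<c<1$. Otherwise the proof of the corollary would give a Gaussian bound with a constant smaller than $4$ on a flat torus, where $H\geq(4\pi\ell)^{-n/2}e^{-d^2/(4\ell)}$.
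\end{rem}

\section{Other geometric flows}\label{sec.other}

Let $g(t)$ be a closed solution of $\partial_tg=-2\Sc$ satisfying \eqref{eq.D}, and define $\mathcal W$ by \eqref{eq.W} with $S$ in place of $R$. We use the following analogue of Perelman's monotonicity, for which we refer to Fang-Zheng \cite[Lemma 3.1]{FZ16}. If $\partial_t\tau=-1$ and $v^2$ is a positive solution of mass one of $-\partial_t(v^2)=\Lap(v^2)-Sv^2$, then $\mathcal W(g(t),v(t),\tau(t))$ is non-decreasing in $t$.

\begin{proof}[Proof of Theorem \ref{thm.S}]
The proofs in Section \ref{sec.Ricci} use the Ricci flow equation only through the evolution of the volume element, the lower bound $R\geq-\rho$, and \eqref{eq.mono}. All three hold with $S$ in place of $R$. The variation formula for the volume element gives $\partial_t\,dV=-S\,dV$. Taking $X=0$ in \eqref{eq.D} gives $\partial_tS\geq\Lap S$, so $S\geq-\rho$ with $\rho:=\max\{0,-\min_MS(\cdot,0)\}$. Finally, prescribing $v$ at time $t$ and solving backwards to time $0$, the monotonicity of $\mathcal W$ yields \eqref{eq.mono}. The proofs therefore apply with $R$ replaced by $S$ throughout.
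\end{proof}

\end{document}
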